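\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
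\DeclareMathOperator{\N}{N}

\begin{document}

\title{The Product of Hessians for Hypersphere Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical points of the master function of a hypersphere arrangement in general position, for any dimension, number of hyperspheres and exponents. We express the product of each defining equation over the critical set in Cayley--Menger determinants, and prove that the product of the Hessians is the discriminant of the critical algebra times an explicit monomial in these determinants and the exponents. This solves in general a problem treated by Aomoto--Ito in low dimension. We also show that the product of the Hessians has exactly one further irreducible factor, and extend this factorisation to generic hypersurfaces of arbitrary degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
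Let $n,m\geq1$, write $[m]=\{1,\dots,m\}$, and equip $\bbC^n$ with the standard symmetric bilinear form $(\,,)$. Given centres $O_j\in\bbC^n$, squared radii $r_j^2\in\bbC$ and exponents $\lambda_j\in\bbC$, we set
\[
f_j(x)=(x-O_j,x-O_j)-r_j^2\,,\qquad F=\sum_{j=1}^m\lambda_j\log f_j\,,\qquad \lambda_\infty=\sum_{j=1}^m\lambda_j\,.
\]
We will write $S_j=\{f_j=0\}$ for the hyperspheres, $U$ for the complement of their union, and $\Hess=\det(\partial^2F/\partial x_i\partial x_k)$. The function $F$ is the \emph{master function}, or level function, of the arrangement.

Put $\rho_{jk}^2=(O_j-O_k,O_j-O_k)$. To a non-empty subset $J\subset[m]$ we attach
\[
A_J=\det\big(\rho_{jk}^2-r_j^2-r_k^2\big)_{j,k\in J}\,,\qquad
B_J=\det\begin{pmatrix}0&\mathbf 1^{\mathsf T}\\ \mathbf 1&(\rho_{jk}^2)_{j,k\in J}\end{pmatrix},\qquad
R_J=\frac{A_J}{2B_J}\,.
\]
In the Cayley--Menger notation of \cite{AM}, $A_J=-B(0\star J)$ and $B_J=B(0J)$. For $|J|\le n$, $R_J$ is the squared radius of $\bigcap_{j\in J}S_j$. We call the data \emph{admissible} if
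\[
\lambda_1\cdots\lambda_m\lambda_\infty\neq0\,,\qquad A_JB_J\neq0\quad\text{for all }|J|\leq n+1\,.
\]
The \emph{critical algebra} $\cR=\cO(U)/(\partial_1F,\dots,\partial_nF)$ is then finite-dimensional. We shall denote by $\N(h)$ and $\Tr(h)$ the determinant and trace of multiplication by $h\in\cR$. Thus $\N(h)$ is the product of the values of $h$ at the critical points, counted with multiplicity.

The critical points govern the asymptotics of the hypergeometric integrals with integrand $e^F$ for large exponents. For hyperplane arrangements they have been studied in connection with the Bethe ansatz \cite{Va,OT}, Jacobian identities \cite{AF}, Frobenius-like structures \cite{Va2}, and likelihood and scattering equations \cite{CHKS,KKT}. For hyperspheres, the twisted cohomology was described by Aomoto--Machida \cite{AM}.

\subsection{Products over the critical set}
Aomoto and Ito consider the following problem: express $\N(f_j)$ through the basic invariants of the arrangement, and relate $\N(\Hess)$ to a discriminant of the critical set. In \cite{AI1} they answer it for hyperplanes and for circles. The sequel \cite{AI2} deals with symmetric arrangements in dimension three, and leaves general hyperspheres conjectural. We shall solve the problem for all $n$, $m$ and $\lambda$, with no symmetry assumption. Our discriminant is that of the trace form, and we do not attempt to match the normalisations of those papers.

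Define
\[
b=\sum_{i=0}^{n}\binom{m-1}{i}\,,\qquad \kappa=2b-1\,,\qquad \nu=2\sum_{i=0}^{n-1}\binom{m-2}{i}\,,
\]
with $\nu=0$ if $m=1$. Let $\cB$ consist of the non-empty $J\subset[m]$ such that either $|J|\leq n$, or $|J|=n+1$ and $m\in J$. By Pascal's rule, $|\cB|=\kappa$. We set
\[
\varphi_J=\prod_{j\in J}f_j^{-1}\,,\qquad \Disc=\det\big(\Tr(\varphi_J\varphi_K)\big)_{J,K\in\cB}\,,\qquad s=\sum_{j=1}^m\frac{\lambda_j}{f_j}\,.
\]
In the next two statements, products run over non-empty subsets of $[m]$.

\begin{mainthm}\label{thm:A}
For all admissible data, $(\varphi_J)_{J\in\cB}$ is a basis of $\cR$, and
\begin{align}
\N(f_j)&=\frac12\Big(\frac{\lambda_j}{\lambda_\infty}\Big)^{\nu}\prod_{\substack{J\ni j\\ |J|\leq n+1}}A_J\prod_{\substack{J\not\ni j\\ |J|\leq n}}B_J^{-1}\,,\label{eq:Nf}\\
\Disc&=\N(\Hess)\cdot(-2)^{-n}\,(-4)^{b}\,\frac{\lambda_\infty^{m\nu-n\kappa}}{(\lambda_1\cdots\lambda_m)^{\nu}}\prod_{J\in\cB}\frac{R_J^{\,n-|J|}}{2^{|J|}A_J}\,.\label{eq:Disc}
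\end{align}
If $m\leq n+1$, then furthermore
\begin{equation}\label{eq:Ns}
\N(s)=2\prod_{J}\Big(-\frac{\lambda_\infty}{2R_J}\Big)\,.
\end{equation}
\end{mainthm}

Our second result gives the divisor of $\N(\Hess)$ on the affine space $\cP$ of all parameters $(\lambda_j,O_j,r_j^2)_{j\in[m]}$.

\begin{mainthm}\label{thm:B}
Let $m\geq n+1$. There is an irreducible polynomial $\cD$ on $\cP$, prime to all the other factors displayed, such that
\begin{equation}\label{eq:NH}
\N(\Hess)=\cD\cdot\frac{\lambda_\infty^{(2n-1)\nu-n+2}}{(\lambda_1\cdots\lambda_m)^{\nu}}\prod_{|J|\leq n}B_J^{\,n-|J|}\prod_{|J|\leq n+1}A_J^{\,1-n-|J|}\,.
\end{equation}
It is homogeneous in $\lambda$ of degree $n\kappa+(m-2n+1)\nu+n-2$. Admissible data have $\kappa$ distinct critical points if and only if $\cD\neq0$, and the monodromy group of the critical points is the full symmetric group.
\end{mainthm}

\begin{rmk}
The case $2\leq m\leq n$ reduces to Theorem~\ref{thm:B}. The critical equations read $sx=\sum_j\lambda_jO_j/f_j$, and $s\ne0$ by \eqref{eq:Ns}, so the critical points lie in the affine span of the centres. There $\Hess$ is $(2s)^{n-m+1}$ times the Hessian taken within the span.
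\end{rmk}

\begin{rmk}
For three circles we have $\kappa=7$ and $\deg_\lambda\cD=14$, and for equal exponents \eqref{eq:Nf} reads
\[
\N(f_1)=\frac{r_1^2\,B(0\star12)\,B(0\star13)\,B(0\star123)}{2\cdot3^4\,\rho_{23}^2}\,.
\]
For four spheres in $\bbC^3$ we have $\kappa=15$ and $\deg_\lambda\cD=38$. As a check on the constants, take $n=1$, $f_1=(x+1)^2-3$, $f_2=(x-1)^2-3$ and $\lambda=(1,1)$. The critical points $0,\pm2$ give $\N(f_1)=24$, $\N(s)=-1/9$, $\Disc=1/81$ and $\N(\Hess)=-256/9$, in agreement with Theorem~\ref{thm:A}.
\end{rmk}

\begin{rmk}
For hyperplanes, the locus of exponents with a degenerate critical point is the logarithmic discriminant of Kayser--Kretschmer--Telen \cite{KKT}, who found its degree for generic arrangements. Theorem~\ref{thm:C} below gives the analogues of \eqref{eq:Nf} and \eqref{eq:NH} for generic polynomials of arbitrary degrees, and with them a non-linear version of that degree formula.
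\end{rmk}

For Theorem~\ref{thm:A} we will first show that $\N(f_j)$ and the Gram determinant of the residue pairing never vanish, so that they are monomials in $\lambda_1,\dots,\lambda_m,\lambda_\infty$. We then let one exponent tend to zero. This is the deletion and restriction argument familiar from hyperplane arrangements, and it requires us to treat arrangements on a round sphere at the same time. For Theorem~\ref{thm:B} we will follow the critical points that leave $U$ when the parameters degenerate, and then study the ramification divisor of the family of critical sets. The last section adapts this to arbitrary degrees.

\section{Deletion and restriction}

\subsection{Preliminaries}

\subsubsection{The quadric model}
Let $V$ be a vector space of dimension $n+2$ with a non-degenerate symmetric form $\ip{\,}{}$, and let $Q\subset\bbP(V)$ be the quadric of isotropic lines. Given $v_0,\dots,v_m\in V$, put
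\[
Y=\{\xi\in V:\ip\xi\xi=0,\ \ip{v_0}\xi=1\}\,,\qquad g=-\tfrac12\ip{d\xi}{d\xi}\,,\qquad f_j=\ip{v_j}\xi\,.
\]
We regard $Y$ as an open subset of $Q$, define $U$, $F$, $\cR$ as before, and take the Hessian determinant at a critical point relative to the metric $g$. We shall write $a_{ij}=\ip{v_i}{v_j}$ and $\lambda_0=-\lambda_\infty$, and for $I\subset\{0,\dots,m\}$ and $J\subset[m]$,
\[
\Gamma_I=\det(a_{ij})_{i,j\in I}\,,\qquad A_J=\Gamma_J\,,\qquad B_J=\Gamma_{J\cup\{0\}}\,.
\]

The setting of the Introduction is the \emph{flat case}. Here $V=\bbC\oplus\bbC^n\oplus\bbC$, the form is $\ip{(\alpha,x,\beta)}{(\alpha',x',\beta')}=\alpha\beta'+\alpha'\beta-2(x,x')$, and
\[
v_0=(0,0,1)\,,\qquad v_j=\big(1,O_j,(O_j,O_j)-r_j^2\big)\,,\qquad \xi=\big(1,x,(x,x)\big)\,.
\]
In particular $a_{00}=0$, $a_{0j}=1$, $a_{jk}=\rho_{jk}^2-r_j^2-r_k^2$ and $g=(dx,dx)$.

In the \emph{round case} $a_{00}\neq0$. We then allow $n=0$ and $J=\emptyset$, with $A_\emptyset=1$, $B_\emptyset=a_{00}$ and $\varphi_\emptyset=1$. We include $\emptyset$ in $\cB$ and put $\kappa=2b$. The following statement will be proved together with Theorem~\ref{thm:A}.

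\begin{thm}\label{thm:round}
In the round case Theorem~\ref{thm:A} holds with $J=\emptyset$ allowed in the products, and with the respective leading factors $\frac12$, $(-2)^{-n}$ and $2$ of \eqref{eq:Nf}, \eqref{eq:Disc} and \eqref{eq:Ns} omitted.
\end{thm}

The function $s$ is defined in general as follows. The vector $\eta=\sum_j\lambda_jv_j/f_j-\lambda_\infty v_0$ lies in $\xi^\perp=\bbC\xi\oplus T_\xi Y$, and $dF=\ip\eta{d\xi}$. The critical equations are therefore equivalent to
\begin{equation}\label{eq:crit}
\sum_{j=1}^m\frac{\lambda_jv_j}{f_j}-\lambda_\infty v_0=s\,\xi\,,\qquad s:=\ip\eta{v_0}\,.
\end{equation}
Since $\ip\xi{d^2\xi}=2g$, the Hessian form at a critical point is
\begin{equation}\label{eq:hessform}
2s\,g-\sum_j\lambda_j\,(d\log f_j)^2\,.
\end{equation}

\subsubsection{The critical scheme}
The next lemma is the standard count of critical points by logarithmic forms \cite{Si,CHKS}. Let $\cP^\circ$ be the set of parameters with $\lambda_0\cdots\lambda_m\neq0$ and $\Gamma_I\neq0$ for all $I\neq\{0\}$ with $|I|\leq n+1$. It contains the admissible data.

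\begin{lem}\label{lem:finite}
The critical scheme $\cC\to\cP^\circ$ is finite and flat, of degree $(-1)^n\chi(U)$.
\end{lem}

\begin{proof}
Suppose that the hyperplanes $v_i^\perp$, $i\in I$, pass through $[\xi]\in Q$. Their conormal vectors in $Q$ are the classes of the $v_i$ in $\xi^\perp/\bbC\xi$. A linear relation between these reads
\begin{equation}\label{eq:dependence}
\sum_{i\in I}c_iv_i\in\bbC\xi\,,
\end{equation}
and puts $(c_i)$ in the kernel of the Gram matrix, so that $\Gamma_I=0$. A minimal dependent set has at most $n+1$ elements. Hence $Q\setminus U$ has normal crossings, except in the flat case at the vertex $[v_0]$ of the cone $Q\cap v_0^\perp$. No other hyperplane passes through the vertex, and we blow it up.

On the resulting compactification, $dF$ is a logarithmic form with residues $\lambda_0,\dots,\lambda_m$, and residue $2\lambda_0$ on the exceptional divisor. These are non-zero, so as a section of the logarithmic cotangent bundle $dF$ has no zeros on the boundary. Thus $\cC$ is both proper and affine over $\cP^\circ$, hence finite. It is a local complete intersection over a smooth base, hence flat. Its degree is the top Chern number of the logarithmic cotangent bundle, which is $(-1)^n\chi(U)$.
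\end{proof}

\begin{lem}\label{lem:generic}
Let $Z\subset Q$ be a smooth locally closed subvariety and $Z_0\subset Z$ a nowhere dense closed subvariety. Fix all the data except one $f_j$ with $\lambda_j\neq0$. For generic $f_j$, the critical points of $F|_Z$, on the locus where $dF$ is regular, are non-degenerate and lie outside $Z_0$.
\end{lem}

\begin{proof}
For fixed $z\in Z$, the map $f_j\mapsto dF(z)\in T_z^*Z$ has differential $h\mapsto\lambda_j\,d(h/f_j)(z)$, which is onto. The pairs $(f_j,z)$ with $z$ critical thus form a smooth variety, of the same dimension as the space of $f_j$, and those with $z\in Z_0$ form a subvariety of smaller dimension. Now apply generic smoothness to the projection to $f_j$.
\end{proof}

\subsubsection{A spanning set}
The forms $\varphi_J\,dx$ are used in \cite{AM} to describe twisted cohomology. We need the corresponding statement for $\cR$, at every admissible value of the parameters.

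\begin{prop}\label{prop:span}
For admissible data, flat or round, the $\varphi_J$ with $J\in\cB$ span $\cR$.
\end{prop}

\begin{proof}
Write $v\varphi$ for $\ip v\xi\varphi$, and let $\cR_i$ be the span of the $\varphi_K$ with $i\leq|K|\leq n+1$. We claim that
\begin{equation}\label{eq:claim}
V\varphi_J\subset\cR_{|J|-1}\qquad\text{for }|J|\leq n+1\,,
\end{equation}
where $J\neq\emptyset$ in the flat case. We use descending induction on $|J|$. Let $W$ be the span of $v_0$ and the $v_j$, $j\in J$. As $B_J\neq0$, we have $V=W\oplus W^\perp$, with $W^\perp=0$ if $|J|=n+1$. For vectors in $W$, use $v_0\varphi_J=\varphi_J$ and $v_j\varphi_J=\varphi_{J\setminus j}$. For $v\in W^\perp$, choose $w\in W$ with $\ip w{v_0}=1$ and $\ip w{v_j}=0$ for $j\in J$. Pairing \eqref{eq:crit} with $v$ and with $w$, and eliminating $s$, we get
\[
\lambda_\infty\ip v\xi=\sum_{k\in[m]\setminus J}\frac{\lambda_k}{f_k}\Big(\ip{v_k}w\ip v\xi-\ip{v_k}v\ip w\xi\Big)\,.
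\]
Hence $W^\perp\varphi_J\subset\sum_{k\notin J} V\varphi_{J\cup k}\subset\cR_{|J|}$, which proves \eqref{eq:claim}.

In the flat case, the relation $\sum_ix_i\partial_iF=0$ reads
\[
\lambda_\infty=-\sum_j\lambda_j\big(r_j^2+(x-O_j,O_j)\big)\varphi_{\{j\}}\,.
\]
The function $(x-O_j,O_j)$ has the form $\ip v\xi$ with $v$ orthogonal to $v_0$ and $v_j$. So $1\in\cR_1$, that is, $\cR_0=\cR_1$. In both cases $\cR_0$ therefore contains $1$ and is stable under the functions $\ip v\xi$. These generate $\cR$, because in a finite-dimensional algebra $f_j^{-1}$ is a polynomial in $f_j$. Thus $\cR_0=\cR$.

It remains to discard the $J$ with $|J|=n+1$ and $m\notin J$. Put $K=J\cup\{m\}$. Cramer's rule for the $n+3$ vectors $\xi$ and $v_k$, $k\in K$, paired with $\xi$ and multiplied by $\varphi_K$, gives
\[
\sum_{k\in K}\pm\, u_k\,\varphi_{K\setminus k}=0\,,\qquad\text{where }\ip{u_k}\xi=\det\big(\xi,(v_i)_{i\in K\setminus k}\big)\,.
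\]
Expand $u_k$ in the basis $v_0$, $(v_i)_{i\in K\setminus k}$. This writes $u_k\varphi_{K\setminus k}$ as a multiple of $\varphi_{K\setminus k}$ plus terms indexed by sets of size $n$. The vector $u_m$ is non-zero and orthogonal to the $v_j$, $j\in J$, so it is not in their span, as $A_J\neq0$. The coefficient of $\varphi_J$ is therefore non-zero, and all other terms are indexed by $\cB$.
\end{proof}

\subsubsection{The residue determinant}
Let $\Res:\cR\to\bbC$ be the sum over the critical points of the Grothendieck residues of $h\det(g)\,dz/(\partial_1F\cdots\partial_nF)$, in local coordinates $z$. The pairing $\Res(hh')$ is non-degenerate by local duality, and it depends holomorphically on the parameters \cite[Ch.~5, \S1]{GH}. If all critical points $c$ are non-degenerate, then $\Res(h)=\sum_ch(c)/\Hess(c)$. We define
\[
\cG=\det\big(\Res(\varphi_J\varphi_K)\big)_{J,K\in\cB}\,.
\]
Once we know that $\dim\cR=\kappa$, Proposition~\ref{prop:span} provides a basis. Then $\cG$ is a nowhere vanishing regular function of admissible data. For generic data $\Disc=\det(\varphi_J(c))^2$, and
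\begin{equation}\label{eq:G}
\cG=\frac{\det\big(\varphi_J(c)\big)^2}{\prod_c\Hess(c)}\,.
\end{equation}
Hence $\Disc=\N(\Hess)\,\cG$ identically, and \eqref{eq:Disc} is a formula for $\cG$.

\subsection{Case I: $m=1$ or $n=0$}
Let $m=1$. By \eqref{eq:crit}, the critical points correspond to the values of $f_1$ for which $v_1-f_1v_0$ is isotropic:
\begin{equation}\label{eq:quadratic}
a_{11}-2a_{01}f_1+a_{00}f_1^2=0\,,\qquad s=\lambda_1\,\frac{a_{01}-a_{00}f_1}{f_1}\,.
\end{equation}
Here $(a_{01}-a_{00}f_1)^2=-B_1\neq0$. Since $df_1=0$ at these points, \eqref{eq:hessform} gives $\Hess=(2s)^n\neq0$.

In the flat case there is one point, with $f_1=A_1/2=-R_1$ and $s=-\lambda_1/R_1$. Hence
\[
\cG=\frac1{R_1^2}\Big(-\frac{R_1}{2\lambda_1}\Big)^n=(-2)^{-n}(-4)\,\lambda_1^{-n}\,\frac{R_1^{n-1}}{2A_1}\,.
\]
In the round case there are two points, and Vi\`ete's formulas give
\[
\N(f_1)=\frac{A_1}{B_\emptyset}\,,\qquad \N(s)=\frac{\lambda_1^2}{4R_\emptyset R_1}\,,\qquad \Disc=-\frac{4B_1}{A_1^2}\,,\qquad
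\cG=-4\,\lambda_1^{-2n}R_\emptyset^{\,n}\,\frac{R_1^{n-1}}{2A_1}\,.
\]

If $n=0$ and $m$ is arbitrary, then $Y$ consists of two points, $\Hess=1$ and $\cB=\{\emptyset,\{m\}\}$. Each $f_j$ satisfies the quadratic equation \eqref{eq:quadratic} with $j$ in place of $1$, since the Gram determinant of $v_0,v_j,\xi$ vanishes. The same formulas therefore apply.

\begin{cor}\label{cor:base}
Theorems~\ref{thm:A} and \ref{thm:round} hold for $m=1$, and Theorem~\ref{thm:round} holds for $n=0$.
\end{cor}

\subsection{Case II: $m\geq2$ and $n\geq1$}
We start with a local calculation which will be used repeatedly. By the \emph{order} of a function of $\ve$ we mean its order of vanishing at $\ve=0$.

\begin{lem}\label{lem:small}
Let $F=\ve\log z+G(z,w,\ve)$, with $G$ holomorphic near the origin of $\bbC\times\bbC^{n-1}\times\bbC$. Suppose that $\partial_wG=0$, $\det\partial_w^2G\neq0$ and $\partial_zG\neq0$ at the origin. Then exactly one critical point tends to the origin as $\ve\to0$. It is holomorphic in $\ve$, its coordinate $z$ has order one, and
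\[
z^2\det\partial^2F=-\ve\,\big(\det\partial_w^2G(0)+O(\ve)\big)\,.
\]
\end{lem}

\begin{proof}
Apply the implicit function theorem to $z\,\partial_zG+\ve=0$, $\partial_wG=0$. Then $\partial_z^2F=-\ve/z^2+O(1)$, and all other second derivatives are those of $G$.
\end{proof}

Fix $k\in[m]$. The \emph{deletion}, marked by a prime, is obtained by omitting $v_k$ and $\lambda_k$. The \emph{restriction}, marked by two primes, is obtained by projecting the remaining $v_i$ orthogonally to $v_k^\perp$. It is the arrangement induced on $S_k$, with the induced metric. By the Schur complement formula,
\begin{equation}\label{eq:schur}
A_J''=A_{J\cup k}/a_{kk}\,,\qquad B_J''=B_{J\cup k}/a_{kk}\,,\qquad R_J''=R_{J\cup k}\,.
\end{equation}
So the restriction is a round arrangement in general position, of $m-1$ hyperspheres in dimension $n-1$. By Pascal's rule,
\begin{equation}\label{eq:pascal}
b=b'+b''\,,\qquad \kappa=\kappa'+\kappa''\,,\qquad \kappa''=\nu\,,\qquad\text{and}\quad\nu=\nu'+\nu''\ \text{ if }m\geq3\,.
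\end{equation}
Since $\chi(U)=\chi(U')-\chi(U'')$, Lemma~\ref{lem:finite} and induction from Corollary~\ref{cor:base} show that $\dim\cR=\kappa$. In particular $(\varphi_J)_{J\in\cB}$ is a basis.

\begin{prop}\label{prop:limit}
Let $\lambda_k=\ve\to0$, the remaining data being generic. Then:
\begin{enumerate}
\item all critical points are holomorphic in $\ve$, $\N(f_k)$ has order $\nu$, and $\N(\Hess)$ has order $-\nu$;
\item $\N(f_j)\to\N'(f_j)\N''(f_j)$ for $j\neq k$, and $\N(s)\to\N'(s')\N''(s'')$;
\item if $k\neq m$ or $m\leq n+1$, then $(2a_{kk}\ve)^\nu\,\cG\to\cG'\cG''$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic}, the critical points of $F'$ and of $F''=F'|_{S_k}$ are non-degenerate, and the former avoid $S_k$. The $\kappa'$ critical points of $F'$ deform holomorphically in $\ve$. Lemma~\ref{lem:small}, with $z=f_k$, produces one critical point near each of the $\nu$ critical points of $F''$. By \eqref{eq:pascal} there are no others.

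On $S_k$ we have $g^{-1}(df_k,df_k)=-2a_{kk}$, so that $\det g=-\det g''/(2a_{kk})$ in the coordinates $(z,w)$. At the points of the second kind we thus have
\begin{equation}\label{eq:second}
f_k^2\,\Hess=2a_{kk}\,\ve\,\big(\Hess''+O(\ve)\big)\,.
\end{equation}
Projecting \eqref{eq:crit} to $v_k^\perp$ shows that $s\to s''$ at these points. This gives (1) and (2).

For (3), the hypothesis ensures that $\cB=\cB'\sqcup\{J\cup k:J\in\cB''\}$. In the matrix $(\varphi_J(c))$, multiply the row of each point $c$ of the second kind by $f_k(c)$. The entries of these rows in the columns $J\in\cB'$ then tend to zero. The limit is block triangular, and its diagonal blocks are the corresponding matrices for the deletion and the restriction. Now use \eqref{eq:G} and \eqref{eq:second}.
\end{proof}

\begin{cor}
Theorems~\ref{thm:A} and \ref{thm:round} hold for all $n$ and $m$.
\end{cor}

\begin{proof}
We use induction on $m$, and by continuity we may fix generic $v_0,\dots,v_m$. The functions $\N(f_j)$ and $\cG$ are regular and nowhere zero on $\{\lambda_1\cdots\lambda_m\lambda_\infty\neq0\}$. The same holds for $\N(s)$ when $m\leq n+1$, by \eqref{eq:crit}, since the $v_i$ are then linearly independent. Each of the three is therefore of the form
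\begin{equation}\label{eq:monomial}
c\,\lambda_\infty^{e}\,\lambda_1^{e_1}\cdots\lambda_m^{e_m}\,,
\end{equation}
and their degrees are $0$, $-n\kappa$ and $\kappa$ respectively.

By Proposition~\ref{prop:limit}, $\N(f_j)=c\,(\lambda_j/\lambda_\infty)^\nu$, and $c=c'c''$ for any choice of $k\neq j$. The inductive formula for $c''$ has $\nu/2$ factors $A''$ and $\nu/2$ factors $B''$, so the powers of $a_{kk}$ in \eqref{eq:schur} cancel. Thus $c''$ supplies the factors of \eqref{eq:Nf} with $k\in J$, and $c'$ supplies the rest. In the same way $\N(s)=c\,\lambda_\infty^\kappa$ with $c=c'c''$, which gives \eqref{eq:Ns}.

By \eqref{eq:schur} and \eqref{eq:pascal}, the expression claimed for $\cG$ satisfies the limit relation of Proposition~\ref{prop:limit}(3). For $m=2$, the power of the remaining exponent is $\nu-n\kappa$ on both sides. The ratio of $\cG$ to the claimed expression is thus of the form \eqref{eq:monomial}, has degree zero, and tends to $1$ as $\lambda_1\to0$. In particular $e_1=0$. If $m\geq3$, the forms $\lambda_\infty,\lambda_2,\dots,\lambda_m$ remain pairwise non-proportional on $\lambda_1=0$, so all exponents vanish and $c=1$. If $m=2$ we may also take $k=2$, which gives $e_2=0$, and then $e=0$ and $c=1$.
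\end{proof}

\section{The discriminant}

In this section we work in the flat case with $m\geq n+1$. By Lemma~\ref{lem:finite}, $\N(\Hess)$ is regular on $\cP^\circ$. We first compute its order along each component of $\cP\setminus\cP^\circ$, using a transversal line with parameter $\ve$ through a generic point. As in the proof of Lemma~\ref{lem:finite}, a critical point cannot tend to a boundary point at which the boundary has normal crossings and some residue is non-zero. The order along $\lambda_j=0$ is $-\nu$, by Proposition~\ref{prop:limit}.

\subsection{Degenerate arrangements}

\begin{defn}
A family of $q$ hypersurfaces in an $n$-fold, depending on $\ve$, has a \emph{simple tangency} at a point if it has local equations $z_1,\dots,z_q$ with the following properties. The functions $z=(z_1,\dots,z_{q-1})$ extend to coordinates $(z,w)$ centred at the point, and
\[
z_1+\dots+z_q=\psi(z,w,\ve)\,,
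\]
where at the origin $\psi$, $\partial_z\psi$ and $\partial_w\psi$ vanish, while $\partial_\ve\psi\neq0$ and $\det\partial_w^2\psi\neq0$.
\end{defn}

\begin{lem}\label{lem:tangency}
At a simple tangency, let $F=\sum_{i=1}^q\mu_i\log z_i+G$ with $G$ holomorphic. Suppose that all $\mu_i$ and their sum $\mu$ are non-zero. Then exactly one critical point tends to the origin, and it is holomorphic in $\ve$. At this point each $z_i$ has order one, and $\det\partial^2F$ has order $1-n-q$.
\end{lem}

\begin{proof}
With $u=z_q/\mu_q$, the critical equations become
\[
\mu_iu=z_i\,(1-\partial_i\psi-u\,\partial_iG)\quad(i<q)\,,\qquad \partial_w\psi+u\,\partial_wG=0\,,\qquad \mu_qu+\sum_{i<q}z_i=\psi\,.
\]
Their linearisation in $(z,u,w)$ is invertible, since $\mu\neq0$ and $\det\partial^2_w\psi\neq0$. The unique small solution satisfies $u=\ve\,\partial_\ve\psi(0)/\mu+O(\ve^2)$, $z_i=\mu_iu+O(\ve^2)$ and $\partial_w\psi=O(\ve)$. Consequently
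\[
\partial_i\partial_kF=-u^{-2}\Big(\frac{\delta_{ik}}{\mu_i}+\frac1{\mu_q}\Big)+O(\ve^{-1})\,,\qquad
\partial_i\partial_wF=O(\ve^{-1})\,,\qquad
\partial_w^2F=u^{-1}\partial_w^2\psi+O(1)\,.
\]
The matrix in brackets has determinant $\mu/(\mu_1\cdots\mu_q)\neq0$. After rescaling $z$ by $\ve$ and $w$ by $\ve^{1/2}$, the Hessian matrix thus tends to an invertible block diagonal matrix. The order is $-2(q-1)-(n-q+1)=1-n-q$.
\end{proof}

\begin{lem}\label{lem:gram}
Let $I\neq\{0\}$ with $|I|\leq n+1$, and let $\Sigma$ be a component of $\{\Gamma_I=0\}\subset\cP$. Then $\Gamma_I$ vanishes to order one on $\Sigma$, and $\Sigma$ determines $I$. At a generic point of $\Sigma$, the boundary has normal crossings away from the vertex and one further point. Only the hyperplanes indexed by $I$ pass through that point, and they have a simple tangency there.
\end{lem}

\begin{proof}
Let $J=I\setminus\{0\}$. Since $\Gamma_{\{0,j\}}=-1$, we have $|J|\geq2$ if $0\in I$. At a generic point of $\Sigma$ the centres $O_j$, $j\in J$, are affinely independent. Indeed, for $|J|\leq n$ dependence has codimension at least two. For $|J|=n+1$ it defines an irreducible hypersurface on which $A_J$ is not identically zero, since the $v_j$ may span a non-degenerate hyperplane of $V$ containing $v_0$.

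It follows that $v_0$ and the $v_j$, $j\in J$, are independent, and that the $a_{jk}$ with $j\leq k$ in $J$ are part of a local coordinate system on $\cP$. In these coordinates $A_J$ is a generic symmetric determinant. So is $-B_J=\det(\ip{v_j-v_i}{v_k-v_i})_{j,k\in J\setminus i}$, for any $i\in J$. Hence $\Gamma_I$ is irreducible as a polynomial in the $a_{jk}$, and it divides no other $\Gamma_{I'}$ with $\{0\}\neq I'\subset J\cup\{0\}$.

So $\Gamma_I$ has order one on $\Sigma$, and generically the kernel of the Gram matrix is spanned by a vector $(c_i)$ with all $c_i\neq0$. The vector $p=\sum_ic_iv_i$ is non-zero, isotropic, and not proportional to $v_0$. Moreover
\begin{equation}\label{eq:dGamma}
d\Gamma_I\ \text{ is a non-zero multiple of }\ \sum_{j\in J}c_j\ip p{dv_j}\,,
\end{equation}
where each $dv_j$ ranges over $v_0^\perp$. The equation of $\Sigma$ therefore involves exactly the hyperspheres indexed by $J$. Thus $\Sigma$ determines $J$, and then $I$.

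By \eqref{eq:dependence}, transversality can now fail only at $[p]$ and at the vertex. If a further hyperplane $v_k^\perp$ passed through $[p]$, another Gram determinant would vanish: that of $I\cup k$ if $|I|\leq n$, and that of $(I\setminus i)\cup k$ if $|I|=n+1$.

Finally, take a local lift $\hat\xi$ of $Q$ to $V$ passing through $p$, and put $z_i=c_i\ip{v_i}{\hat\xi}$. Any $|I|-1$ of these functions cut out a smooth quadric transversally. At $\ve=0$ their total sum is $\psi=\ip p{\hat\xi}$. This has a critical point at $[p]$ with Hessian form $-\ip{d\hat\xi}{d\hat\xi}$, which is non-degenerate on that quadric. By \eqref{eq:dGamma}, $\partial_\ve\psi\neq0$.
\end{proof}

For a local lift $\hat\xi$ we have $g=-\frac12\ip{d\hat\xi}{d\hat\xi}/\ip{v_0}{\hat\xi}^2$. In local coordinates on $Q$, therefore,
\begin{equation}\label{eq:conformal}
\Hess=(\text{unit})\cdot\ip{v_0}{\hat\xi}^{2n}\det\partial^2F\,.
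\end{equation}

\begin{prop}\label{prop:AB}
The order of $\N(\Hess)$ is $1-n-|J|$ along each component of $A_J=0$ with $|J|\leq n+1$, and $n-|J|$ along each component of $B_J=0$ with $|J|\leq n$. All critical points are single-valued in $\ve$.
\end{prop}

\begin{proof}
Take $I=J$ or $I=J\cup\{0\}$ respectively. Since $|I|\leq n+1\leq m$, the sum $\sum_{i\in I}\lambda_i$ is generically non-zero. By Lemmas~\ref{lem:tangency} and \ref{lem:gram}, exactly one critical point leaves $U$. By \eqref{eq:conformal}, the order of $\Hess$ at it is $1-n-|J|$ in the first case, and $2n-n-|J|$ in the second.

At a generic point of $\Sigma$ the centres span $\bbC^n$ affinely, so $\lambda\mapsto dF(x)$ is onto for each $x\in U$. The proof of Lemma~\ref{lem:generic}, with $\lambda$ as the parameter, shows that the limits of the other critical points are non-degenerate. They contribute order zero.
\end{proof}

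\subsection{Vanishing total exponent}

\begin{prop}\label{prop:infty}
The order of $\N(\Hess)$ along $\lambda_\infty=0$ is $(2n-1)\nu-n+2$. All critical points are single-valued in $\ve=\lambda_\infty$.
\end{prop}

\begin{proof}
Locally on $Q$ we have $F=G-\ve\log\ip{v_0}{\hat\xi}$, where $G=\sum_{j\geq1}\lambda_j\log\ip{v_j}{\hat\xi}$. At $\ve=0$ the form $dG$ does not depend on the lift. By Lemma~\ref{lem:generic}, the critical points of $G$ are non-degenerate and avoid the cone $Q\cap v_0^\perp$. Those of its restriction to the cone minus the vertex are also non-degenerate. No critical point of $F$ tends to a hyperplane $v_j^\perp$ with $j\geq1$, so there are three possibilities for its limit.

(a) The limit lies in $U$. Then $f_j$ and $\Hess$ have order zero.

(b) The limit lies on the cone and is not the vertex. It is then a critical point of the restriction of $G$, and Lemma~\ref{lem:small} applies. So $f_j$ has order $-1$, and $\Hess$ has order $2n-1$ by \eqref{eq:conformal}.

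(c) The limit is the vertex. In the coordinates $y=x/(x,x)$ we have $F=G(y)-\ve\log(y,y)$, where $\nabla G(0)=-2\sum_j\lambda_jO_j$ is generically non-isotropic. The critical equation is equivalent to
\[
y=2\ve\,\frac{\nabla G}{(\nabla G,\nabla G)}\,,
\]
which has exactly one small solution. Here $(y,y)$ has order $2$, so $f_j$ has order $-2$. Furthermore
\[
\partial_y^2F=-\frac{2\ve}{(y,y)}\Big(\mathrm{Id}-\frac{2yy^{\mathsf T}}{(y,y)}\Big)+O(1)\,,
\]
and the bracket tends to a reflection. By \eqref{eq:conformal}, $\Hess$ has order $4n-n=3n$.

By \eqref{eq:Nf}, $\N(f_j)$ has order $-\nu$, so there are $\nu-2$ points of type (b). The total order is $(2n-1)(\nu-2)+3n$.
\end{proof}

Propositions~\ref{prop:limit}, \ref{prop:AB} and \ref{prop:infty} show that \eqref{eq:NH} defines a polynomial $\cD$ which vanishes on no component of $\cP\setminus\cP^\circ$.

\subsection{Irreducibility}

\begin{lem}\label{lem:ramification}
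The variety $\cC$ is smooth and irreducible. The divisor of $\Hess$ on $\cC$, if non-empty, is reduced and irreducible.
\end{lem}

\begin{proof}
Put $t_j=1/f_j$ and $p_j=(x-O_j)/f_j$. Given $x$, these are equivalent to $(O_j,r_j^2)$, and the critical equation is $\sum_j\lambda_jp_j=0$. Hence $\cC$ is open in the affine space with coordinates $x,\lambda,p_1,\dots,p_{m-1},s,t_2,\dots,t_m$, and
\[
\Hess=2^n\det\Big(s\,\mathrm{Id}-2\sum_{j=1}^m\lambda_j\,p_jp_j^{\mathsf T}\Big)\,.
\]
Up to the constant this is monic in $s$, so it suffices to prove irreducibility for one value of $\lambda$. For $\lambda_\infty\neq0$, the quadratic form $\sum_j\lambda_ju_j^2$ is non-degenerate on the hyperplane $\sum_j\lambda_ju_j=0$. After a linear change of variables, the determinant is therefore $\det(s\,\mathrm{Id}-MM^{\mathsf T})$ for a generic $n\times(m-1)$ matrix $M$.

Set all but the first $n$ columns of $M$ to zero. For diagonal $M$, a monic factor specialises to $\prod_{i\in E}(s-M_{ii}^2)$ for some set $E$. Now allow a full $2\times2$ block $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ in the rows and columns $i,k$. It contributes a quadratic factor whose discriminant
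\[
\big((\alpha-\delta)^2+(\beta+\gamma)^2\big)\big((\alpha+\delta)^2+(\beta-\gamma)^2\big)
\]
is not a square. So $E$ contains both or neither of $i$ and $k$. As $i,k$ were arbitrary, the factorisation is trivial.
\end{proof}

\begin{lem}\label{lem:birational}
The divisor $\{\Hess=0\}\subset\cC$ maps birationally onto its image in $\cP^\circ$.
\end{lem}

\begin{proof}
At a generic point of the divisor, $s$ is a simple eigenvalue, so the kernel of the Hessian matrix is spanned by one vector $e$. Put $\beta_j=\partial_e\log f_j=2(e,p_j)$. The $p_j$ span $\bbC^n$ at such a point, so some $\beta_j$ is non-zero. By irreducibility and symmetry in $j$, all of them are. They are not all equal, since $\sum_j\lambda_j\beta_j=0$ and $\lambda_\infty\neq0$. We may thus assume that $\beta_1$ and $\beta_2$ are distinct and non-zero.

The image of the differential of $\cC\to\cP^\circ$ is the kernel of the covector which sends a variation $\delta$ of the parameters to $\partial_e(\delta F)(x)$. By generic smoothness, this kernel is the tangent space of the image hypersurface. It is therefore enough to recover $x$ from the covector, given up to scale.

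Its component along $\lambda_j$ is $\beta_j$. Its value on the variation which adds an affine-linear function $h$ to $f_j$ is
\[
\lambda_j\,\frac{\partial_eh-\beta_j\,h(x)}{f_j(x)}\,.
\]
For $j=1,2$, the choice $h=1$ yields $f_j(x)$, and the coordinate functions then yield $e-\beta_jx$. The difference of these two vectors determines $x$, independently of the scale of $e$.
\end{proof}

\begin{cor}\label{cor:B}
Theorem~\ref{thm:B} holds.
\end{cor}

\begin{proof}
The fundamental group of $\cP^\circ\setminus\{\cD=0\}$ is generated by meridians of the hypersurfaces removed from the affine space $\cP$. The meridians of the components of $\cP\setminus\cP^\circ$ act trivially on the critical points, since we found these to be single-valued in $\ve$. As $\cC$ is connected and $\kappa>1$, the polynomial $\cD$ is not constant.

The divisor of a norm is the push-forward of the divisor \cite[Prop.~1.4]{Fu}. By Lemmas~\ref{lem:ramification} and \ref{lem:birational}, $\cD$ is therefore irreducible. Over a generic zero of $\cD$ exactly one point of $\cC$ is ramified, and its index is two because $\Hess$ vanishes there to first order. The monodromy group is thus transitive and generated by transpositions, so it is the symmetric group.

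The degree of $\cD$ follows from $\deg_\lambda\N(\Hess)=n\kappa$. Finally, the critical points are distinct exactly when $\N(\Hess)\neq0$.
\end{proof}

\section{Hypersurfaces of arbitrary degree}

Let now $m\geq n+1$, and let $f_j$ be a polynomial of degree $d_j\geq1$ on $\bbC^n$ with indeterminate coefficients, where $d_1\geq2$. We write $\hat f_j$ for its homogenisation, and $\hat f_0=x_0$ for the equation of the hyperplane at infinity, with $d_0=1$. In this section
\[
\lambda_\infty=-\lambda_0=\sum_{j=1}^md_j\lambda_j\,,\qquad \frac{(1-t)^n}{\prod_{j=1}^m(1-d_jt)}=\dots+\nu\,t^{n-1}+\kappa\,t^n+\cdots.
\]
For non-empty $I\subset\{0,\dots,m\}$ with $|I|\leq n+1$, let $\nabla_I$ be the locus where the $\hat f_i$, $i\in I$, have a common zero in $\bbP^n$ at which their differentials are dependent. We shall see that it is irreducible or empty. We let $\Gamma_I$ be its reduced equation if it is a hypersurface, and put $\Gamma_I=1$ otherwise. These are the classical discriminants and resultants \cite{GKZ}.

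\begin{mainthm}\label{thm:C}
There are non-zero constants $c_j$, and an irreducible polynomial $\cD$ in the exponents and the coefficients, such that
\begin{align*}
\N(f_j)&=c_j\Big(\frac{\lambda_j}{\lambda_\infty}\Big)^{d_j\nu}\prod_{I\ni j}\Gamma_I\prod_{I\ni0}\Gamma_I^{-d_j}\,,\\
\N(\Hess)&=\cD\cdot\lambda_\infty^{(2n+1)\nu}\prod_{j=1}^m\lambda_j^{-d_j\nu}\prod_{I\ni0}\Gamma_I^{2n+2}\prod_I\Gamma_I^{1-n-|I|}\,.
\end{align*}
The degree of $\cD$ in $\lambda$ is $n\kappa+(d_1+\dots+d_m-2n-1)\nu$, and the monodromy group of the $\kappa$ critical points is the full symmetric group.
\end{mainthm}

\begin{proof}
The proofs of Lemmas~\ref{lem:finite} and \ref{lem:generic} apply with $\bbP^n$ in place of $Q$. The series above is the total Chern class of the logarithmic cotangent bundle, so there are $\kappa$ critical points, as in \cite{CHKS}. Since $dx$ has a pole of order $n+1$ at infinity, the factor in \eqref{eq:conformal} becomes $x_0^{2n+2}$. Loci of codimension at least two in the parameter space play no role below.

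\emph{Exponents.} Let $\lambda_k\to0$, where $0\leq k\leq m$. By Lemma~\ref{lem:generic}, each critical point either tends to a non-degenerate one in $U$, or tends to $\{\hat f_k=0\}$ as in Lemma~\ref{lem:small}. The latter correspond to the critical points of the induced function on that hypersurface. By the residue sequence, its logarithmic cotangent bundle has the same Chern series, so they number $d_k\nu$. Since $f_j=\hat f_j/x_0^{d_j}$, this gives the stated powers of $\lambda_0,\dots,\lambda_m$.

\emph{Coefficients.} We may let $\hat f_0$ vary too, since $GL_{n+1}$ acts transitively on non-zero linear forms with connected stabiliser. The expressions $\sum_{i\in I}u_i\hat f_i(x)$ are the hyperplane sections of a smooth projective bundle over $\bbP^n$ with fibre coordinates $u_i$, and $\nabla_I$ is the cone over its dual variety. This is the Cayley trick \cite{GKZ}.

We use the following standard fact \cite[Ch.~1]{GKZ}, \cite[\S2.1]{Vo}. If the dual of a smooth variety is a hypersurface, then a generic tangent section has exactly one singular point. That point is non-degenerate, and evaluation at it is the conormal vector of the dual.

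The singular point $(x,u)$ has all $u_i\neq0$ generically. So $\Gamma_I$ involves exactly the $\hat f_i$ with $i\in I$, and a generic point of $\nabla_I$ lies on no other $\nabla_{I'}$. The boundary then has normal crossings away from $x$, and the remaining hypersurfaces avoid $x$. Non-degeneracy at $(x,u)$ means that the $d\hat f_i(x)$ have rank $|I|-1$, and that the Hessian form of $\sum_iu_i\hat f_i$ is non-degenerate on their common kernel. A transversal line thus gives a simple tangency, with $z_i=u_i\hat f_i$. As $|I|\le m$, Lemma~\ref{lem:tangency} applies and gives the stated powers of $\Gamma_I$.

The other critical points have non-degenerate limits in $U$. To see this, apply Lemma~\ref{lem:generic} to some $f_j$ with $j\notin I$. If there is none, then $I=[m]$ has $n+1$ elements and $\nabla_I$ is the locus where the $f_j$ have a common zero. We then vary $f_1$ subject to vanishing at that zero. As $d_1\geq2$, its $1$-jet at any other point remains free, and the same proof applies.

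\emph{Irreducibility.} On $\cC$ we take as coordinates $x$, $\lambda$ and the Taylor coefficients of the $f_j$ at $x$, omitting the linear ones of $f_1$. The quadratic ones of $f_1$ may be replaced by the entries of $\partial^2F$. Then $\Hess$ is a generic symmetric determinant, hence irreducible. Its kernel vector $e$ varies independently of the $d\log f_j$, so $\beta_1$ and $\beta_2$ are generically distinct and non-zero. The proofs of Lemma~\ref{lem:birational} and Corollary~\ref{cor:B} now apply, since $\kappa\geq d_1^n>1$.
\end{proof}

\begin{rmk}
Formally setting all $d_j=1$ gives $\kappa=\binom{m-1}{n}$ and $\nu=\binom{m-2}{n-1}$. The degree in Theorem~\ref{thm:C} becomes $2n\binom{m-2}{n}$, which is the degree of the logarithmic discriminant of generic hyperplanes \cite{KKT}.
\end{rmk}

\end{document}
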